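\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Prescribing the Growth of Saddle Connections on Translation Surfaces with Slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many saddle connections of a translation surface avoid a given set of slits. For every nondecreasing concave function $\Phi\geq 1$, we construct a surface of genus two with three slits on which the number of length at most $L$ has order $L(\log L)^2\Phi(\log L)$ for all large $L$. In particular, every real power of $\log L$ between $2$ and $3$ occurs. This disproves the conjecture of Aulicino, Pan and Su that the Cantor-Bendixson rank of a meromorphic differential determines its growth rate. A second example shows that the conjectured upper bound fails as well. The construction prescribes the time that a horocycle orbit spends away from a Teichm\"uller curve.
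\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Translation Surfaces and Slits}

By a \emph{translation surface} $X$ we mean a closed Riemann surface with a holomorphic $1$-form $\omega\neq0$ and a finite non-empty set $\Sigma$ containing the zeros of $\omega$. A \emph{saddle connection} is a straight segment $\gamma$ that meets $\Sigma$ exactly in its endpoints. Its \emph{holonomy} is $\int_\gamma\omega\in\R^2$, and $|\gamma|$ is its length. A \emph{cylinder} $C$ is a maximal open annulus of parallel closed geodesics, and $|C|$ is its circumference. Unless $\omega$ has no zeros, marked points are ignored in forming cylinders. We call $C$ \emph{simple} if it has just one saddle connection on each side.

The group $\SL(2,\R)$ acts on each stratum $\cH(\kappa)$ of translation surfaces. We write $P$ for its upper triangular subgroup, which contains the Teichm\"uller and horocycle flows
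$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$

Let $B\subset X$ be a non-empty finite union of saddle connections, called \emph{slits}. We denote by $N(X,B;L)$ the number of saddle connections of length at most $L$ whose interiors miss $B$.

\subsection{Counting Saddle Connections}

Without slits, Masur \cite{Mas88,Mas90} proved that the count has order $L^2$ on every translation surface. Exact asymptotics hold on lattice surfaces \cite{Vee89} and on almost every surface \cite{EM}.

The problem with slits is a form of the counting problem for meromorphic differentials, whose saddle connections correspond to BPS states and to stable objects \cite{GMN,BS}. Gluing a slit plane into a slit, for instance, replaces it by a double pole. In this setting the set $\Theta$ of saddle connection directions is closed and countable, and it becomes empty after isolated points have been removed finitely many times \cite{Aul}. The number of removals is the \emph{Cantor-Bendixson rank}, or CB-rank. The expected analogue of Masur's theorem is recorded in \cite[\S1]{Tah}.

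\begin{conjecture}[Aulicino-Pan-Su]
If a meromorphic differential with at least one pole has CB-rank $k\geq2$, then the number of its saddle connections of length at most $L$ has order $L(\log L)^{k-2}$.
\end{conjecture}

The main evidence is due to Aulicino, Masur, Pan and Su \cite{AMPS}. For one invariant slit on a surface in a hyperelliptic component of dimension $d$, they showed that the CB-rank is $d$. They proved the conjectured upper bound for every such surface and the lower bound for almost every one. Asymptotics on the slit torus are studied in \cite{AM}. Tahar \cite{Tah} bounded the CB-rank in terms of the genus.

\subsection{The Main Theorems}

We show that there is a continuum of growth rates, so that no discrete invariant can determine them. We write $f\asymp f'$ if $f/f'$ lies between two positive constants.

\begin{theorem}\label{thm:main}
Let $\Phi:[0,\infty)\to[1,\infty)$ be nondecreasing and concave. There is a surface $X\in\cH(1,1)$ and a union $B\subset X$ of three disjoint horizontal segments, with marked endpoints, such that for all large $L$,
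$$N(X,B;L)\asymp L(\log L)^2\,\Phi(\log L).$$
The CB-rank of $X\setminus B$ is at least five.
\end{theorem}

Thus $L(\log L)^\alpha$ is a growth rate for every real $\alpha\in[2,3]$, and so is $L(\log L)^2\log\log L$. One can also choose $\Phi$ so that the exponent of $\log L$ oscillates between $2$ and $3$. After gluing in three planes, the same rates occur for differentials of genus two with three double poles. The conjectured lower bound fails whenever $\Phi(t)=o(t)$.

The conjectured upper bound fails for a more elementary reason.

\begin{theorem}\label{thm:toomany}
Let $\psi(L)=o((\log L)^2)$. There is a differential on a torus, with four simple poles and CB-rank at most three, that has more than $L\psi(L)$ saddle connections of length at most $L$ for an unbounded set of $L$.
\end{theorem}

The counting method needed for Theorem~\ref{thm:main} also gives a bound in terms of the genus alone.

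\begin{theorem}\label{thm:genus}
For every translation surface $X$ of genus $g$ and every $B$, we have $N(X,B;L)=O(L(\log L)^{2g-1})$.
\end{theorem}

By \cite{AMPS} this exponent is attained in $\cH^{hyp}(g-1,g-1)$. In particular, the exponents in Theorem~\ref{thm:main} fill the top unit interval of what genus two allows.

\paragraph{Horocycle Dynamics}
Our surfaces are horizontal perturbations of a double cover of a torus. Chaika, Smillie and Weiss \cite{CSW} used other horizontal perturbations of such covers to find horocycle orbits with no analogue in homogeneous dynamics. The closest precedent for our construction is the work of Chaika, Khalil and Smillie \cite{CKS}; see also \cite{AlS}. They used oscillations of the Kontsevich-Zorich cocycle to make periodic horocycles divide their time between a Teichm\"uller curve and the rest of a stratum. We use the same mechanism. Here a single orbit must leave the curve with a prescribed frequency, possibly tending to zero, and the total must be correct up to a constant at every scale.

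\paragraph{Further discussion}
The surfaces constructed here are exceptional, so our results do not conflict with statements about almost every surface. We do not know which non-integer exponents outside $[2,3]$ occur.

\subsection*{Organization of the Paper}
Section~\ref{sec:heur} describes the idea, and Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:boxes} attaches a family of parallelograms to each saddle connection. These are used in Section~\ref{sec:upper} to prove Theorem~\ref{thm:genus} and a finer bound in genus two. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:constr} constructs the surfaces of Theorem~\ref{thm:main}. Their CB-rank and Theorem~\ref{thm:toomany} are treated in Appendix~\ref{app}.

\section{A Heuristic}\label{sec:heur}

Suppose that a simple cylinder $C$ on $X\in\cH(1,1)$ contains all the slits. Its complement is a surface in $\cH(2)$ with one slit of length $|C|$, which should contribute $(L/|C|)(\log L)^2$ saddle connections. All other saddle connections will contribute $O(L(\log L)^2)$. So we want the sum of $1/|C|$ over $|C|\le L$ to have order $\Phi(\log L)$.

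If $C$ has holonomy $(x,y)$, it has bounded length on $u_{-s}X$ for $s$ within $1/y$ of $x/y$. This interval has measure about $1/|C|$ for $ds/|s|$. The sum therefore records the logarithmic time during which the horocycle orbit has a bounded cylinder containing the slits.

We start from a closed $\SL(2,\R)$-orbit on which no cylinder contains three given points, put short slits at those points, and add a small real class $v$ to the periods. For $s\approx e^{2t}$ we have $u_s=g_tu_{se^{-2t}}g_{-t}$, so the size of $v$ at time $s$ is a product of two factors. The first, $e^{-b(t)}$, comes from a single backward geodesic, which we are free to choose. The second comes from a forward geodesic that varies with $s$ and behaves randomly. We take $e^{b(t)}$ to be the level that the second factor exceeds with probability $\Phi'(t)$. The orbit is then far from the closed orbit with frequency $\Phi'(t)$, and summing over $t$ gives $\Phi$.

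\section{Preliminaries on Translation Surfaces}\label{sec:prelim}

\subsection{Cylinders}

Let $\tau$ be the hyperelliptic involution of a surface of genus two. A saddle connection is \emph{invariant} if $\tau$ preserves it. We use the following standard facts; see \cite[\S6]{NPS} and \cite[\S3.2]{AMPS}.

\begin{enumerate}
\item[(G1)] In genus two, two disjoint homologous closed geodesics bound an annulus, which contains no zero by Gauss-Bonnet. So distinct cylinders are not homologous.
\item[(G2)] Remove a simple cylinder and identify the two boundary saddle connections. The result is a surface $Y$ with an invariant saddle connection $\sigma$, and we call $(Y,\sigma)$ the \emph{complement} of the cylinder. From $\cH(1,1)$ we get $Y\in\cH(2)$. From $\cH(2)$ we get a torus on which $\sigma$ joins two distinct marked points.
\item[(G3)] Every invariant saddle connection crosses a simple cylinder that contains its interior \cite[Prop.~6.1]{NPS}.
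\item[(G4)] Let $\Delta$ be an embedded triangle on $Y\in\cH(2)$ with an invariant side $\sigma$. Either the parallelogram $\Delta\cup\tau\Delta$ is a simple cylinder crossed by $\sigma$, or the rest of $Y$ consists of two simple cylinders, bordering the other two sides of $\Delta$.
\end{enumerate}

\begin{lemma}\label{lem:cyl}
Suppose that $\Sigma$ consists of zeros and endpoints of slits. For large $L$ we have $N(X,B;L)\geq\frac L4\sum1/|D|$, where $D$ ranges over the cylinders that miss $B$ and have $|D|<L/4$.
\end{lemma}

\begin{proof}
Heights of cylinders on $X$ are bounded, so each $D$ is crossed by at least $L/(4|D|)$ saddle connections with length in $[L/2,L]$. A segment contained in two cylinders $D\neq D'$ lies in a parallelogram with sides at most $|D|$ and $|D'|$. Its length is therefore less than $L/2$.
\end{proof}

\subsection{Recurrence}

A \emph{complex} is a union of saddle connections with disjoint interiors, together with all the triangles they bound.

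\begin{enumerate}
\item[(R1)] For every compact subset of a stratum there is $\epsilon>0$ with the following property. For each $Y$ in the set and each $T>0$, the times $s\in[0,T]$ at which $u_{-s}Y$ has a saddle connection shorter than $\epsilon$ have measure at most $T/4$ \cite[\S6]{MW}.
\item[(R2)] There is $c_0\geq1$, depending only on the stratum, with the following property. Suppose that a complex has edges of length at most $a$, and that a saddle connection of length at most $a$ crosses its boundary. Then a new edge of length at most $c_0a$ can be added to the complex \cite{KMS}, \cite[\S6]{MW}.
\item[(R3)] Let $\cG$ be an open $P$-invariant subset of a stratum of surfaces of fixed area, with marked points allowed. Its complement is a finite union of affine invariant submanifolds \cite[Thm.~2.2]{EMM}. These are properly immersed, $\SL(2,\R)$-invariant, and locally given by real linear equations in the periods. Moreover, for each compact $\cK_0\subset\cG$ there is a compact $\cK\subset\cG$ such that
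$$|\{s\in[-1,1]:g_tu_sY\in\cK\}|\geq1\qquad\text{for all }Y\in\cK_0,\ t\geq0.$$
\end{enumerate}
For the last assertion, add the functions that \cite[Prop.~2.13]{EMM} attaches to these submanifolds. The sum has relatively compact sublevel sets in $\cG$, and its averages over the circles $g_t\mathrm{SO}(2)Y$ are bounded uniformly in $Y\in\cK_0$ and $t\geq0$. Up to a bounded factor on the left, $g_tu_{[-1,1]}$ is an arc of $g_t\mathrm{SO}(2)$. So Markov's inequality applies.

\subsection{Notation and Conventions}

We write $f\lesssim f'$ for $f=O(f')$, and $c$ denotes a positive constant whose value may change. In Sections~\ref{sec:boxes} and~\ref{sec:upper}, implied constants may depend on $X$, the slits, the coordinates, and the parameters $K$ and $k$. Logarithms are natural, and $\langle\cdot,\cdot\rangle$ is the algebraic intersection number.

\section{Auxiliary Boxes}\label{sec:boxes}

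Fix $X$, and choose linear coordinates $(x,y)$ in which no saddle connection is vertical. The vertical flow is then minimal. A segment $\sigma$ with holonomy $(x,y)$ has \emph{span} $\ell(\sigma)=|x|$ and \emph{slope} $m(\sigma)=y/x$. Let $\nu$ be the number of separatrices in any one direction, and put $n=\nu+1$.

A \emph{box} $R$ is a parallelogram in $X$ with two vertical sides, whose interior is embedded and misses $\Sigma$. It has a span $\ell(R)$, a slope, and a vertical height $h(R)$.

Let $\gamma$ be a saddle connection. Draw every vertical separatrix until it first meets $\gamma$. This cuts $X\setminus\gamma$ into $n$ boxes with tops and bottoms on $\gamma$, which are the zippered rectangles of Veech \cite{Vee82}. We call them the \emph{boxes of $\gamma$}. Their spans add up to $\ell(\gamma)$. Each vertical side of such a box contains exactly one point of $\Sigma$. The saddle connection that joins these two points across the box is its \emph{diagonal}.

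Let $c_R$ be the loop made of the vertical segment through the middle of $R$ and an arc of $\gamma$. With $\eta=dy-m(\gamma)\,dx$, we have $\eta(c_R)=h(R)$ and $|\langle c_R,c_{R'}\rangle|\le1$.

\begin{lemma}\label{lem:indep}
If boxes $R_1,\dots,R_k$ of $\gamma$ satisfy $h(R_i)\geq3h(R_{i+1})$, then the loops $c_{R_i}$ are independent in $H_1(X;\R)$.
\end{lemma}

\begin{proof}
The loops form a basis for the homology of an embedded graph. The relations among them in $X$ are generated by the boundaries of the complementary regions, which have coefficients in $\{0,\pm1\}$. A non-zero combination of this kind has non-zero $\eta$-period, because its first term dominates the rest.
\end{proof}

We need a second decomposition that does not depend on $\gamma$. Let $Z(m_0,\Lambda)$ be the union of all separatrices of slope $m_0$, in both directions, each stopped at span $\Lambda$ or on reaching $\Sigma$. The first return map of the vertical flow to $Z(m_0,\Lambda)$ cuts $X$ into at most $5\nu$ boxes $Q_i$, of total span at most $2\nu\Lambda$. We use the following property.
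\begin{itemize}
\item[($*$)] A vertical segment that misses $Z(m_0,\Lambda)$ can be moved with slope $m_0$ through span $\Lambda$, in either direction, without meeting $\Sigma$.
\end{itemize}
Indeed, the first point of $\Sigma$ that it met would send a separatrix back through it.

The next lemma is a bounded form of the triangle count in \cite[\S5]{AMPS}, valid in every stratum.

\begin{lemma}\label{lem:tri}
Let $K\geq1$. A saddle connection $\sigma$ is a side of $O(1)$ embedded triangles whose sides are saddle connections of span at most $K\ell(\sigma)$.
\end{lemma}

\begin{proof}
Apply a linear map that preserves the vertical direction and makes $\sigma=[0,1]$. Consider a triangle above $\sigma$ with apex $(x,y)$, and the boxes $Q_i$ of $Z=Z(0,K)$. By $(*)$, every point of the triangle has a point of $Z$ within distance $y$ above it, and another within distance $y$ below it. So the triangle is covered by boxes of height at most $2y$. Its area is $y/2$, and hence $h(Q_i)/2\le y\le4\nu Kh(Q_i)$ for some $i$.

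Fix $i$. The intervals $\{s:0<x-sy<1\}$ attached to these triangles have length $\gtrsim1/h(Q_i)$, and they lie in an interval of length $O(1/h(Q_i))$. Each $s$ belongs to at most $\nu$ of them. Indeed, the triangle is recovered by following a separatrix in direction $(-s,-1)$ until it first meets $\sigma$.
\end{proof}

\begin{lemma}\label{lem:chain}
For $K\geq1$ and each saddle connection $\sigma$, there is a set $M$ of $O(1)$ slopes with the following property. If $\sigma$ is the diagonal of a box of $\gamma$, then either $m(\gamma)\in M$, or there are $m_0\in M$ and a box $R$ of $\gamma$ such that
$$\ell(R)>K\ell(\sigma)\qquad\text{and}\qquad h(R)\geq\ell(\sigma)\,|m(\gamma)-m_0|.$$
\end{lemma}

\begin{proof}
Say that a saddle connection $\rho$ \emph{lies under} $\gamma$ if it is the bottom of a trapezoid with vertical sides, possibly of length zero, whose top is on $\gamma$ and whose interior misses $\gamma\cup\Sigma$. The top is then a union of tops of boxes of $\gamma$. We start with $\rho=\sigma$.

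Suppose that $\rho$ is not parallel to $\gamma$. Let its endpoints be $z_1,z_2$, where $z_2$ is the farther below $\gamma$, at depth $d$. Then $d\geq\ell(\rho)|m(\gamma)-m(\rho)|$. Move the vertical side above $z_2$ away from the trapezoid, parallel to $\gamma$, until it meets a point $z_3\in\Sigma$. This happens at the latest at an endpoint of $\gamma$. The interior of the region swept out misses $\gamma$, since a strand of $\gamma$ in it would continue into the trapezoid. So the boxes whose tops have been added have height at least $d$.

The trapezoid and the swept region form a convex polygon. Its interior is embedded, because a point is determined by where and when its upward trajectory first meets $\gamma$. Hence $z_1z_2z_3$ is an embedded triangle, and $z_1z_3$ lies under $\gamma$ or equals it.

If one of the added boxes has span greater than $K\ell(\sigma)$, stop and take $m_0=m(\rho)$. Otherwise replace $\rho$ by $z_1z_3$ and repeat. There are at most $n$ steps, and all the successive $\rho$ have span between $\ell(\sigma)$ and $nK\ell(\sigma)$. By Lemma~\ref{lem:tri}, only $O(1)$ saddle connections can be reached from $\sigma$ in this way. Let $M$ be the set of their slopes.
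\end{proof}

\begin{lemma}\label{lem:pack}
Fix $K\geq1$, a slope $m_0$, and $\ell,w>0$. Consider all boxes, of all saddle connections, that have span at least $\ell$, height in $[w,2w]$, and slope within $Kw/\ell$ of $m_0$. The sum of $1/\ell(\sigma)$ over the distinct diagonals $\sigma$ of these boxes is $O(1/\ell)$.
\end{lemma}

\begin{proof}
Choose one box for each $\sigma$. Let $I_\sigma$ be the set of slopes within $w/(10\ell(\sigma))$ of the slope of that box. These intervals lie in one of length $O(w/\ell)$, so it suffices to bound their overlap.

Parametrize each vertical side by signed distance from its singular point. On the left and right sides choose points $p,p'$ with parameters in $\frac w{10}(\Z+\frac12)$, within $w/20$ of the midpoints. Label $\sigma$ by these two parameters and by the two half-plane sectors at $\Sigma$ in which it starts and ends. There are $O(1)$ labels. A label determines $p$ and the segment $J$ of the right side with center $p'$ and length $w/2$. If $m\in I_\sigma$, the ray from $p$ of slope $m$ stays in the box and first meets $J$ on reaching the right side. So the label and $m$ determine the holonomy of $\sigma$, and hence $\sigma$.
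\end{proof}

\begin{lemma}\label{lem:area}
For $K\geq1$ there is $\kappa(K)$ such that for all $m_0$ and $\ell$ there is a set $\mathcal A$ of at most $2^{5\nu}$ numbers with the following property. Suppose that $|m(\gamma)-m_0|\le Kw/\ell$, and that all boxes of $\gamma$ of span greater than $K\ell$ have height at most $w$. Then the total area of the boxes of height at most $w$ is within $\kappa(K)\ell w$ of an element of $\mathcal A$.
\end{lemma}

\begin{proof}
Put $\Lambda=2nK\ell$. Let $\mathcal A$ be the set of areas of unions of boxes $Q_i$ of $Z(m_0,\Lambda)$. Let $Q_i'$ be the part of the interior of $Q_i$ at vertical distance more than $(2+2nK^2)w$ from its top and bottom. The $Q_i'$ are connected, and they cover $X$ up to area $O(\ell w)$. Let $U$ be the union of the closed boxes of $\gamma$ of height at most $w$. It suffices to show that $\partial U$ misses every $Q_i'$.

Suppose that $p\in\partial U\cap Q_i'$. By $(*)$, the vertical segment of length $4w$ centered at $p$ can be moved parallel to $\gamma$ through span $\Lambda$ without meeting $\Sigma$. If $p\notin\gamma$, all boxes whose closures contain $p$ therefore have the same height, which is impossible. So $p\in\gamma$, and on one side of $p$ there is a vertical segment longer than $w$ that misses $\gamma$. It continues to miss $\gamma$ as it moves. Thus the boxes of height greater than $w$ have total span at least $\Lambda$. By assumption their total span is at most $nK\ell$, a contradiction.
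\end{proof}

\section{Upper Bound Theorems}\label{sec:upper}

As in \cite{AMPS}, we reach a saddle connection through a bounded sequence of shorter ones. Each step costs a logarithm, and Lemma~\ref{lem:indep} will limit the number of steps.

\subsection{Counting by Depth}

\begin{definition}
The \emph{depth} $d(\gamma,\ell)$ is the largest number of boxes of $\gamma$ of span greater than $\ell$ whose heights differ pairwise by a factor greater than $10$.
\end{definition}

\begin{proposition}\label{prop:depth}
For $K\geq1$ there is $K^*$ such that the following bounds hold for $k\geq1$ and $L\geq2$. In each case we count saddle connections $\gamma$ with $\ell(\gamma)\le L$.
\begin{enumerate}
\item[(1)] Fix $m_0$ and $\ell$. The number with $d(\gamma,\ell)\le k$ that have a box $R$ with
$$\ell(R)>K^*\ell\qquad\text{and}\qquad\ell\,|m(\gamma)-m_0|\le Kh(R)$$
is $O\big(\frac L\ell\log^{k-1}(2+\frac L\ell)\big)$.
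\item[(2)] Fix $\sigma$, of span $\ell$. The number with $d(\gamma,K\ell)\le k$ that have a box with diagonal $\sigma$ satisfies the same bound.
\item[(3)] Fix a slit $\beta$. The number with $|m(\gamma)|\le1$ and $d(\gamma,K)\le k$ whose interiors miss $\beta$ is $O(L\log^{k-1}L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $K_1=K$, $K_{i+1}=2\max\{K_i,\kappa(K_i)\}$ and $K^*=K_{n+2}$. For some $i\le n+1$, no box of $\gamma$ has span in $(K_i\ell,K_{i+1}\ell]$. We may fix $i$. Call a box \emph{long} if its span exceeds $K_i\ell$, and let $w$ be the greatest height of a long box. Then $|m(\gamma)-m_0|\le Kw/\ell$. The total area $A$ of the boxes of height at most $w$ satisfies
$$K_{i+1}\ell w\le A\le Lw.$$
By Lemma~\ref{lem:area} with constant $K_i$, the number $A$ is within a factor $2$ of an element of $\mathcal A$. So $w$ lies in one of $O(\log(2+L/\ell))$ dyadic intervals that do not depend on $\gamma$.

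Among the boxes of height at least $w/10$, let $R'$ have the greatest span, and let $\sigma'$ be its diagonal. The box $R'$ is long, so $w/10\le h(R')\le w$. Summing Lemma~\ref{lem:pack} over the dyadic intervals gives
\begin{equation}\label{eq:harm}
\sum_{\sigma'}\frac1{\ell(\sigma')}\lesssim\frac1\ell\log\Big(2+\frac L\ell\Big).
\end{equation}
Every box of greater span than $R'$ has height less than $w/10$. Hence $d(\gamma,\ell(\sigma'))\le k-1$.

Suppose that $k=1$. Then $R'$ has the greatest span of all the boxes, so $A\asymp w\ell(\sigma')$. For $\ell(\sigma')$ in a dyadic interval $[\ell',2\ell']$, this leaves only $O(1)$ dyadic intervals for $w$. By Lemma~\ref{lem:pack} there are $O(\ell'/\ell)$ choices of $\sigma'$, and so $O(L/\ell)$ choices in all. Lemma~\ref{lem:chain} with constant $1$ shows that $\sigma'$ determines the slope of $\gamma$ up to $O(1)$ choices. At most $\nu$ saddle connections have a given slope, so the case $k=1$ follows.

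For $k>1$, apply Lemma~\ref{lem:chain} to $\sigma'$ with constant $K^*$. Apart from $O(1)$ exceptions, each $\gamma$ that gives $\sigma'$ satisfies the hypothesis of (1) for $k-1$, for the span $\ell(\sigma')$, and for one of $O(1)$ slopes. Induction and \eqref{eq:harm} finish the proof.

(2) Apply Lemma~\ref{lem:chain} with constant $KK^*$, and then (1) with $K\ell$ in place of $\ell$.

(3) We may assume that $\ell(\gamma)\geq1$. By minimality and compactness, every sufficiently long vertical segment crosses every segment of span $1$ with slope in $[-1,1]$. So the boxes of $\gamma$ have bounded height, and $\beta$ crosses their vertical sides a bounded number of times. A subsegment of $\beta$ of definite span then lies in one box $R$, which gives
\begin{equation}\label{eq:start}
\ell(R)\geq c\qquad\text{and}\qquad h(R)\geq c\,|m(\gamma)-m(\beta)|.
\end{equation}
If $\ell(R)$ exceeds a suitable constant, apply (1) with $m_0=m(\beta)$, span $K$ and constant $K/c$. Otherwise the diagonal of $R$ has bounded length, so it belongs to a fixed finite set. Apply (2) to each member of this set.
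\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Choose perpendicular axes that are parallel to no saddle connection. After possibly exchanging them, $|m(\gamma)|\le1$. Lemma~\ref{lem:indep} gives $d(\gamma,1)\le2g$, so Proposition~\ref{prop:depth}(3) applies with $k=2g$.
\end{proof}

\subsection{Genus Two}\label{sec:genustwo}

Let $X$ have genus two. Let $B$ consist of parallel segments of length $2r$, centered at points $q_i$ whose $10r$-neighborhoods are disjoint Euclidean discs. Let $\Sigma$ consist of the zeros and the endpoints of the slits.

\begin{definition}
A cylinder is \emph{capturing} if it contains the middle half of every slit.
\end{definition}

\begin{proposition}\label{prop:upper}
Suppose that each saddle connection $\gamma$ is either parallel to the slits or makes an angle at least $c|\gamma|^{-2}$ with them. Then for large $L$,
$$N(X,B;L)\lesssim L(\log L)^2\Big(1+\sum_{\substack{C\text{ capturing}\\|C|\le L^2}}\frac1{|C|}\Big).$$
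\end{proposition}

\begin{proof}
Choose axes as in the previous proof, so that $|m(\gamma)|\le1$. Let $m_0$ be the slope of the slits, and put $\phi=|m(\gamma)-m_0|$. We may assume that $\phi\gtrsim L^{-2}$. By Proposition~\ref{prop:depth}(3), we may also assume that $d(\gamma,1)=4$.

Take four boxes of span greater than $1$ with heights $h_i>10h_{i+1}$, and let $c_1,\dots,c_4$ be their loops. By Lemma~\ref{lem:indep}, the height of every box differs from some $h_i$ by a factor less than $3$. We call $i$ the \emph{type} of the box. Put $w=h_2$, so that the boxes of type $1$ are exactly those of height greater than $3w$. Let $R_1$ have the greatest span among the boxes of type $1$, and $R_2$ among those of types $1$ and $2$. By \eqref{eq:start}, $h(R_1)\gtrsim\phi$. Let $K$ be a large constant.

\paragraph{Case I: $\phi\le Kw$ or $\ell(R_2)\le K\ell(R_1)$.}
Take $R=R_2$ in the first event and $R=R_1$ in the second. Then $\ell(R)\geq1$, $h(R)\gtrsim\phi$ and $d(\gamma,K\ell(R))\le2$. Since $L^{-2}\lesssim h(R)\lesssim1$, Lemma~\ref{lem:pack} shows that the possible diagonals $\sigma$ of $R$ satisfy $\sum1/\ell(\sigma)\lesssim\log L$. By Proposition~\ref{prop:depth}(2), this case contributes $O(L\log^2L)$.

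\paragraph{Case II: $\phi>Kw$ and $\ell(R_2)>K\ell(R_1)$.}
We produce a capturing cylinder. Let $F=\gamma\cup c_2\cup c_3\cup c_4$. The classes orthogonal to $c_2,c_3,c_4$ form a line. It is spanned by
$$z=\langle c_3,c_4\rangle c_2+\langle c_4,c_2\rangle c_3+\langle c_2,c_3\rangle c_4,$$
which is non-zero because a subspace of dimension three is not isotropic. Let $z_0$ be the primitive class on this line. Then $|\eta(z_0)|\le3w$. Every simple closed curve that misses $F$ has class $0$ or $\pm z_0$.

Let $J$ be the open vertical segment through the middle of a box $R$ of type $1$. The first return to $J$ of the flow parallel to $\gamma$ has $O(1)$ strips, and these miss $\gamma$. A strip of height greater than $3w$ meets only boxes of type $1$. A leaf of such a strip, closed up along $J$, is a simple closed curve that misses $F$. So the strip returns to $J$ with a vertical shift of at most $3w$. Each point common to its two ends lies on a closed geodesic inside the strip. Therefore all of $J$, except for a set of length $O(w)$, lies on closed geodesics of class $\pm z_0$ that miss $F$ and cross $J$ once.

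By (G1) these geodesics, for all $R$ of type $1$, lie in a single cylinder $C$. Two of them that cross $J$ cut $X$ into an annulus and another piece. The other piece contains $F$, because $F$ is connected and carries three independent classes. The part of $J$ above both geodesics reaches $\gamma$, so the part between them lies in the annulus. Across $R$, their distance to $\gamma$ changes by at most $3w$. Hence $C$ contains every point whose vertical distance from $\gamma$, both upward and downward, exceeds a fixed multiple of $w$.

Since $\gamma$ crosses no slit, the points of the middle halves are at vertical distance $\gtrsim\phi>Kw$ from $\gamma$. So $C$ is capturing if $K$ is large.

For a box $R$ of type $1$, Lemma~\ref{lem:indep} shows that $c_R,c_2,c_3,c_4$ are independent. So $1\le|\langle z_0,c_R\rangle|\le3$, and our closed geodesics cross $R$ between one and three times. Thus
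$$\ell(R_1)\le\ell(C)\le3n\,\ell(R_1),\qquad\ell(C)\,|m(\gamma)-m(C)|\le3w\le9h(R_2),$$
where $\ell(C)$ and $m(C)$ refer to a core curve. In particular $d(\gamma,\ell(C))\le3$ and $|C|\asymp\ell(C)\lesssim L$. For $K$ large, Proposition~\ref{prop:depth}(1) applies with constant $9$ and the box $R_2$. It shows that each $C$ arises from $O(L\log^2L/|C|)$ saddle connections.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We need the complement of a capturing cylinder to contain many cylinders. The lower bound of \cite{AMPS} holds only almost everywhere, so we prove one that is uniform on open sets. From now on $\omega=dx+i\,dy$.

\begin{definition}
A family of pairs $(Y,\sigma)$ is \emph{$k$-rich} if for each $\theta>0$ we have $\sum1/|D|\gtrsim(\log R)^k$ for all large $R$, uniformly over the family. The sum is over the cylinders $D$ that miss $\sigma$, make an angle at most $\theta$ with it, and have $|D|\le R$.
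\end{definition}

\begin{lemma}\label{lem:sweep}
Let $\cK$ be a compact family of surfaces of genus two with horizontal slits. Suppose that each has a non-horizontal simple cylinder which contains the interiors of the slits, continues to do so on nearby surfaces of the family, and whose complement has a $k$-rich neighborhood. Let $R$ be large, and suppose that $u_{-s}X\in\cK$ for all $s$ in a measurable set $S\subset[-R,R]$. Then $X$ has cylinders $D$ that miss the slits, with $|D|\lesssim R^2$ and inverse slopes within $O(1)$ of $S$, such that
$$\sum\frac1{|D|}\gtrsim(\log R)^k\int_S\frac{ds}{1+|s|}.$$
The constants depend only on $\cK$.
\end{lemma}

\begin{proof}
Cover $\cK$ by finitely many neighborhoods on which such a cylinder persists. For each $s\in S$, richness gives cylinders on $u_{-s}X$ that miss the slits, have holonomies $(x,y)$ with $|x|\lesssim y\le R$, and satisfy $\sum1/y\gtrsim(\log R)^k$. On $X$ they have inverse slope $s+O(1)$ and circumference $O((1+|s|)y)$. Each cylinder of $X$ therefore occurs for a set of $s$ of bounded measure. Integrate over $S$.
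\end{proof}

\subsection{The Slit Torus}

\begin{lemma}\label{lem:torus}
Every compact family of tori with a slit between two distinct marked points is $1$-rich.
\end{lemma}

\begin{proof}
Normalize the slit to have holonomy $(1,0)$, and let $A$ be the area. By compactness there is $\epsilon>0$ such that $[-1-\epsilon,1+\epsilon]\times[-\epsilon,\epsilon]$ contains no non-zero lattice vector. Let $s\geq s_0$, with $s_0$ large. Minkowski's theorem gives a primitive vector with $|x-sy|\le1$ and $0\le y<A$. The choice of $\epsilon$ forces $y>0$ and $x\geq1+\epsilon$, and then $y/x\le2/s_0$. Since $y<A$, this vector is the holonomy of a cylinder that misses the slit.

The times $s$ that give one vector have measure at most $\log\frac{x+1}{x-1}\lesssim1/x$ for $ds/s$. Letting $s$ range over $[s_0,cR]$ gives $\sum1/x\gtrsim\log R$.
\end{proof}

\subsection{The Stratum $\cH(2)$}

Let $c_0$ be the constant of (R2) for $\cH(2)$. Put $K=2000$, $a_j=2(c_0K)^j$ and $K_*=Ka_6$. In $\cH(2)$ every saddle connection is a closed curve, and at most nine have disjoint interiors.

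\begin{definition}
A pair $(Y,\sigma)$, with $Y\in\cH(2)$ and $\sigma$ invariant, is \emph{admissible} if $\langle\rho,\sigma\rangle=0$ for every saddle connection $\rho$ parallel to $\sigma$ with $|\rho|\le K_*|\sigma|$.
\end{definition}

Admissibility is an open condition. Indeed, a limit of saddle connections that violate it is a chain of parallel saddle connections, one of which violates it.

\begin{proposition}\label{prop:rich}
Every admissible pair $(Y_0,\sigma)$ has a $2$-rich neighborhood.
\end{proposition}

\begin{proof}
Normalize $\sigma$ to have holonomy $(1,0)$. Let $Y$ be near $Y_0$, with area $A$, and let $\epsilon$ be small. For all but countably many $s\geq0$, the upward flow from $\sigma$ on $u_{-s}Y$ has a first encounter with the zero. This gives an embedded triangle $\Delta_s$ with base $\sigma$. Call $s$ \emph{thin} if the height of $\Delta_s$ is at most $\epsilon$. We bound the set of thin times in $[0,T]$ by adapting the sparse cover argument of \cite{MW}.

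Measure vectors by the norm $|(x,y/\epsilon)|$. At a thin time the sides of $\Delta_s$ have norm at most $a_0$. Repeated use of (R2) gives $j\le6$ and a complex $E\supset\Delta_s$, with edges of norm at most $a_j$, whose boundary is crossed by no saddle connection of norm at most $Ka_j$. The area of $E$ is $O(\epsilon)$. For a boundary edge $e$, let $I_e\subset[0,T]$ be the interval of times at which its norm is at most $Ka_j$.

\paragraph{Case I: $I_e\neq[0,T]$ for some boundary edge $e$.}
Fix $j$. The times at which $e$ has norm at most $a_j$ have measure at most $2|I_e|/(K-1)$. For each $e$ that occurs in this case, choose one time $s_e$ at which it occurs. If $s\in I_e\cap I_{e'}$ and $s_e$ lies between $s$ and $s_{e'}$, then $s_e\in I_{e'}$, so $e'$ does not cross $e$. Hence each time lies in at most $18$ of the intervals $I_e$. The times in Case~I have measure at most $7\cdot18\cdot2T/(K-1)\le T/4$.

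\paragraph{Case II: $I_e=[0,T]$ for every boundary edge $e$.}
On $Y$ itself, the boundary edges have length at most $K_*$ and height at most $K_*\epsilon$. Let $U$ be a regular neighborhood of the union of the horizontal saddle connections of $Y_0$ of length at most $K_*$. Identify $Y$ with $Y_0$ by a piecewise affine map close to an isometry. If $Y$ is close to $Y_0$ and $\epsilon$ is small, then $\partial E\subset U$ by compactness. Each component of the complement of $U$ has larger area than $E$, so $E\subset U$. By admissibility, every closed curve in $E$ has zero intersection with $\sigma$.

This excludes the first alternative of (G4). So a side $\rho$ of $\Delta_s$ borders a simple cylinder of area at least $A/3$. Any triangle on that side of $\rho$ has area at least $A/6$, and hence $\rho\subset\partial E$. Thus $\Delta_s$ is one of $O(1)$ triangles whose sides are bounded on $Y$. If its apex on $Y$ is $(x,y)$, then $y\le\epsilon$ and $0<x-sy<1$. For small $\epsilon$ this forces $x\geq1+c$, since otherwise $Y$ would have a very short saddle connection, or the zero would be very close to the interior of $\sigma$. So all times in Case~II, for all $T$, lie in a set of bounded measure for $ds/s$.

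\paragraph{Conclusion.}
Let $S$ be the set of times that are not thin and at which $u_{-s}Y$ has no saddle connection shorter than $\epsilon$. By (R1) and Case~I, the set $S$ and the times in Case~II together fill at least half of every $[0,T]$. Integration by parts gives
$$\int_{S\cap[s_0,R]}\frac{ds}s\geq\frac12\log R-O(1)$$
for each fixed $s_0\geq1$. For $s\in S$, the vertical flow from the interior of $\sigma$ meets no zero within distance $\epsilon$ upward, and by symmetry downward. So the pairs $(u_{-s}Y,\sigma)$ lie in a compact family. By (G2), (G3) and Lemma~\ref{lem:torus}, Lemma~\ref{lem:sweep} applies with $k=1$. Taking $s_0$ large gives the condition on angles.
\end{proof}

\section{Construction of the Surfaces}\label{sec:constr}

\subsection{Setting}

Cut two copies of $\R^2/\Z^2$ along $[-\frac13,\frac13]\times\{0\}$ and glue them crosswise. The result is a double cover $(X_0,\omega)\in\cH(1,1)$ of the torus. Let $\iota$ exchange the sheets. The involution $\tau$ acts by $z\mapsto-z$ on each sheet. Let $\Sigma_0$ consist of the two zeros, the six Weierstrass points, and the two points over the origin. Let $q_0$ be a point over the origin, and let $q_1,q_2$ be the points of the first sheet over $(\frac12,0)$ and $(\frac12,\frac12)$.

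For primitive $\bn\in\Z^2$, define the \emph{level} of a point over $z$ to be $\det(\bn,z)\in\R/\Z$. The zeros have level $0$ or levels $\pm\frac13$. The point $q_0$ has level $0$, and at least one of $q_1,q_2$ has level $\frac12$.

\begin{lemma}\label{lem:levels}
The circle of level $\frac12$ lifts to two non-homologous closed geodesics $c^\pm_\bn$. If the zeros have levels $\pm\frac13$, the closed geodesic through $q_0$ in direction $\bn$ is twice as long as these. If the zeros have level $0$, then $q_0$ has the cylinder of $c^+_\bn$ on one side and that of $c^-_\bn$ on the other. In particular, no cylinder contains $q_0,q_1,q_2$.
\end{lemma}

\begin{proof}
By the symmetry $z\mapsto-z$, the circle of level $\frac12$ crosses the cut an even number of times. If the circle of level $0$ misses the branch points, it crosses the cut an odd number of times. The two lifts $c^\pm_\bn$ lie in distinct cylinders, so (G1) applies. Finally, $\iota\tau$ exchanges these cylinders and is a rotation by $\pi$ about $q_0$.
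\end{proof}

Let $V\subset H^1(X_0,\Sigma_0;\R)$ be the subspace on which both $\iota$ and $\tau$ act by $-1$. It has dimension three. The classes in $V$ that vanish on closed curves form a line $V_0$, which corresponds to moving the two points over the origin in opposite directions. The quotient $V/V_0$ is the $\iota$-anti-invariant part of $H^1(X_0;\R)$.

For $g\in\SL(2,\R)$ and $w\in V$, let $X(g,w)$ be the surface reached from $gX_0$ by adding $w$ to the real parts of the periods, along a straight path, whenever this path exists. It has the same area as $X_0$ and carries the labelled points $\Sigma_0$. We use the norm of \cite{AGY},
$$\|w\|_g=\sup_\gamma\frac{|w(\gamma)|}{|g\,\omega(\gamma)|},$$
where $\gamma$ ranges over the saddle connections of $(X_0,\Sigma_0)$. Write $\|w\|$ for this norm at the identity, and $|w|$ for the quotient norm on $V/V_0$.

Let $\Gamma\subset\SL(2,\Z)$ be a torsion-free subgroup of finite index whose elements lift to affine automorphisms fixing $\Sigma_0$ pointwise. Let $\varrho$ be its action on $V$ by push-forward. For $a\in\Gamma$, $p\in P$ and $h\in\SL(2,\R)$,
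\begin{gather*}
X(ga,w)=X(g,\varrho(a)w),\qquad pX(g,w)=X(pg,p_{11}w),\\
\|w\|_{ga}=\|\varrho(a)w\|_g,\qquad\|w\|_{hg}\le\|h\|\,\|w\|_g.
\end{gather*}

For $\bn=(x,y)$ with $y>0$, let $p_\bn=g_{\log y}u_{-x/y}\in P$, which sends $\bn$ to $(0,1)$. Fix a compact set $\Omega\subset\SL(2,\R)$ such that $p_\bn g\in\Omega\Gamma$ whenever $\bn$ is primitive in $g\Z^2$. For such $\bn$,
\begin{equation}\label{eq:frame}
p_\bn X(g,w)=X(k,w')\quad\text{with}\quad k\in\Omega,\quad\|w'\|\asymp y\,\|w\|_{p_\bn g}.
\end{equation}

Put $z_\bn=c^+_\bn-c^-_\bn$. There is $n_0$ such that the $n_0$-th power of every unipotent element of $\SL(2,\Z)$ lies in $\Gamma$ and acts as a multitwist. Classes in $V$ vanish on $\iota$-invariant core curves. So a non-trivial affine multitwist in direction $\bn$ acts on $V$ by
\begin{equation}\label{eq:twist}
w\mapsto w+\kappa\,w(z_\bn)\zeta_\bn,\qquad\kappa\neq0,
\end{equation}
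where $\zeta_\bn\in V$ is intersection with $z_\bn$, and an endpoint on $z_\bn$ counts as half a crossing.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item[(1)] Every non-zero subspace of $V$ that is invariant under a subgroup of finite index in $\Gamma$ contains $V_0$.
\item[(2)] The kernel $\Gamma_0$ of $\varrho$ acts minimally on the projective line, spans the $2\times2$ matrices, and contains a matrix $a_0$ with positive entries.
\item[(3)] There is a finite set $\mathcal F\subset\Gamma$ such that for all $a,a'\in\Gamma$, all $w\in V$ and every linear map $A$ from $V$ to a normed space, some $f\in\mathcal F$ satisfies
$$\|afa'\|\asymp\|a\|\|a'\|\qquad\text{and}\qquad\|A\varrho(f)w\|\gtrsim\|A\|\,|w|.$$
\item[(4)] For every $\mu<1$ there are $a_1\in\Gamma$, with positive entries and spectral radius $e^\lambda$, and $v\in V\setminus V_0$ such that $\varrho(a_1)v=e^{-\chi}v$ with $\chi>\mu\lambda$.
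\end{enumerate}
\end{lemma}

\begin{proof}
Use the indices $1,2,3$ for the directions $(1,0)$, $(0,1)$, $(1,2)$. We have $\langle z_1,z_2\rangle=\pm2$. The curve $c_3^+$ changes sheets at $x=\pm\frac14$. It crosses each of $c_1^\pm$ once, and it crosses $c_2^+\cup c_2^-$ once. Hence $\langle z_3,z_1\rangle=0$ and $\langle z_3,z_2\rangle=\pm2$, and we may choose signs so that $z_3=z_1$. On the path along the cut from $q_0$ to a zero, $\zeta_1$ vanishes and $\zeta_3$ does not. So $\zeta_3-\zeta_1$ spans $V_0$, and $\zeta_1,\zeta_2,\zeta_3$ is a basis of $V$.

The three maps $w\mapsto w(z_i)\zeta_i$ and their products span $\operatorname{Hom}(V/V_0,V)$. By \eqref{eq:twist}, this space lies in the linear span of the image of any subgroup of finite index. This proves (1).

The twists in directions $1$ and $3$ commute on $V$, but their commutator in $\Gamma$ is hyperbolic. So $\Gamma_0$ is an infinite normal subgroup of a lattice, and its limit set is the whole circle. This gives (2).

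For (3), choose a finite subset of $\Gamma$ whose image has the same span as $\varrho(\Gamma)$. Since this span contains $\operatorname{Hom}(V/V_0,V)$, one member of the set satisfies the second inequality. Multiplying it by a suitable member of a fixed finite spanning subset of $\Gamma_0$ gives the first as well.

For (4), take the square of $\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$, where $j$ is a large multiple of $n_0$. By \eqref{eq:twist}, its traces on $\R^2$ and on $V/V_0$ both have order $j^4$. Its determinant on $V/V_0$ is $1$, and it fixes $V_0$. So $\chi/\lambda\to1$.
\end{proof}

Let $\cG$ be the set of surfaces in the stratum of $(X_0,\Sigma_0)$, of the same area, that have a non-horizontal simple cylinder containing $q_0,q_1,q_2$ with admissible complement. This set is open and $P$-invariant.

\begin{lemma}\label{lem:exit}
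If $k\in\Omega$ and $w\in V$ is non-zero and sufficiently small, then $X(k,w)\in\cG$.
\end{lemma}

\begin{proof}
By (R3), the complement of $\cG$ is locally a finite union of linear sheets $W\otimes\mathbb C$. Suppose that the lemma fails along a sequence $(k_i,w_i)\to(k,0)$. We may assume that all $X(k_i,w_i)$ lie in one sheet through $kX_0$. Then $W$ contains the real and imaginary parts of $\omega$, so it contains $w_i$. By $\SL(2,\R)$-invariance, $W$ also gives a sheet through $X_0$. The group $\Gamma$ permutes the finitely many sheets there. Lemma~\ref{lem:mono}(1), applied to $W\cap V$, gives $V_0\subset W$.

An affine invariant submanifold is properly immersed and has locally constant tangent space. So we remain outside $\cG$ when we move $q_0$ and $\tau q_0$ symmetrically, along any path that avoids the other points of $\Sigma_0$. Move $q_0$ into the vertical cylinder $\frac13<x<\frac23$ of the first sheet. This cylinder is simple and contains $q_1,q_2$. Its complement has two vertical cylinders, whose disjoint core curves span the classes of all three vertical saddle connections. So the complement is admissible, a contradiction.
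\end{proof}

\subsection{Choosing the Surface}

Let $\Gamma(t)=\{a\in\Gamma:e^{t-1}<\|a\|\le e^t\}$. For large $t$ it has $\asymp e^{2t}$ elements.

\begin{lemma}\label{lem:dev}
There is $\mu_0\in(0,1)$ such that only $O(t^{-2}e^{2t})$ elements $a\in\Gamma(t)$ have $\|\varrho(a)\|\geq e^{\mu_0t}$.
\end{lemma}

\begin{proof}
The function $\Psi_t(g)=\sup_w\|w\|_{g_tg}/\|w\|_g$ is continuous on $\SL(2,\R)/\Gamma$. It is submultiplicative along $g_t$, and $\Psi_t\le e^t$. On the closed orbit of $a_0\in\Gamma_0$, which has some period $T$, we have $\Psi_T=1$. So $\log\Psi_T\le T-\varphi$ for a non-zero smooth $\varphi\geq0$ of compact support. Therefore
$$\log\Psi_t\le t-\sum_{0\le i\le t/T-1}\varphi\circ g_{iT}.$$

Put $\psi=\varphi-\int\varphi$. For $t_1\le\dots\le t_4$ we claim that
$$\Big|\int\prod_{i=1}^4\psi\circ g_{t_i}\Big|\lesssim e^{-c\max\{t_2-t_1,\,t_4-t_3\}}.$$
We may take $t_3=0$. The first three factors are then uniformly Lipschitz along $u_s$. Averaging over $0\le s\le e^{-t_4}$ changes them by $O(e^{-t_4})$, and it replaces the last factor by a horocycle average of length $e^{t_4}$. This average has $L^2$ norm $O(e^{-ct_4})$ by \cite{Rat}. The opposite horocycle flow handles $t_2-t_1$.

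So the centered sum has fourth moment $O(t^2)$. Hence $\log\Psi_t\le(1-c)t$ outside a set of measure $O(t^{-2})$.

For $a\in\Gamma(t)$, write $a=k_1g_{t'}k_2$ with $k_i\in\mathrm{SO}(2)$ and $|t'-t|\le1$. Consider the elements $g=hk_2$ for which both $h$ and $g_thg_{-t}$ lie in a fixed bounded neighborhood of the identity. They form a set of measure $\asymp e^{-2t}$ on which $g$ and $g_tga^{-1}$ are bounded. These sets have bounded overlap as $a$ varies, and $\Psi_t\asymp\|\varrho(a)\|$ on them. The lemma follows.
\end{proof}

Fix $\mu\in(\mu_0,1)$, and take $a_1,\lambda,\chi$ and a unit vector $v$ from Lemma~\ref{lem:mono}(4). From now on constants may depend on $\Phi$. For integers $t\geq1$, put
$$\delta(t)=\delta_0\big(\Phi(t)-\Phi(t-1)+t^{-3/2}\big),$$
where $\delta_0>0$ is so small that $\delta(t)e^{2t}\le\#\Gamma(t)$ for all $t$ at least some $t_0$. Then $\delta$ is decreasing and $\sum_{t\le T}\delta(t)\asymp\Phi(T)$. Also $\Phi(cT)\asymp\Phi(T)$ for each fixed $c>0$, by concavity.

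For integers $t\geq t_0$, let $b^*(t)$ be the largest $b$ such that
$$\#\{a\in\Gamma(t):\|\varrho(a)v\|\geq e^b\}\geq\delta(t)e^{2t}.$$
Lemma~\ref{lem:dev} gives $b^*(t)\le\mu_0t+O(1)$. We do not know that $b^*$ is regular, so we replace it by
$$b(t)=\max_{t'\geq t_0}\big(b^*(t')-\mu\max\{t'-t,0\}\big),\qquad t\in[0,\infty).$$
This function is nondecreasing and $\mu$-Lipschitz. It satisfies $b\geq b^*$ and $b(t)\le\mu_0t+O(1)$.

\begin{definition}
An integer $t\geq t_0$ is \emph{tight} if $b(t)=b^*(t')$ for some $t'\le t$.
\end{definition}

If $t$ is not tight, then $b(t+1)=b(t)+\mu$. So the tight integers have lower density at least $1-\mu_0/\mu$. By partial summation, for fixed $t_1$ and large $T$,
\begin{equation}\label{eq:tight}
\sum_{\substack{t_1\le t\le T\\t\text{ tight}}}\delta(t)\gtrsim\Phi(T).
\end{equation}

\begin{lemma}\label{lem:steer}
There is $g\in\SL(2,\R)$ such that for all $t\geq0$ we can write $g_{-t}g=k_t\alpha_t$, where $k_t$ lies in a fixed compact set, $\alpha_t\in\Gamma$, and
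$$\varrho(\alpha_t)v=e^{-b(t)+O(1)}v.$$
\end{lemma}

\begin{proof}
We form products $\pi_j=a_{i_j}\cdots a_{i_1}$ of $a_0$ and $a_1$. Put $t_j=\log\|\pi_j\|$, and let $n_j$ be the number of factors $a_1$. Then $\varrho(\pi_j)v=e^{-\chi n_j}v$. Take the next factor to be $a_1$ if $\chi n_j<b(t_j)$, and $a_0$ otherwise.

The $t_j$ increase by bounded steps and $b$ is nondecreasing, so $\chi n_j-b(t_j)$ is bounded above. During a run of $i$ factors $a_1$, the quantity $\chi n_j$ grows by $i\chi$, while $b(t_j)$ grows by at most $i\mu\lambda+O(1)$. So the difference is also bounded below.

Norms of products of positive integer matrices grow exponentially in the number of factors. Hence the points $\mathrm{SO}(2)\pi_j$ form a quasi-geodesic in the hyperbolic plane, and they stay at bounded distance from a ray $\mathrm{SO}(2)g_{-t}g$. Take $\alpha_t=\pi_j$, with $t_j$ nearest to $t$.
\end{proof}

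Our surface is $X=X(g,\varepsilon v)$, and $B$ consists of the horizontal segments of length $2r$ centered at $q_0,q_1,q_2$. We will choose $r$ first and then $\varepsilon$, both small enough for the setting of Section~\ref{sec:genustwo}. We record that
\begin{equation}\label{eq:back}
g_{-t}X=X(k_t,v_t),\qquad v_t=\varepsilon e^{-t-b(t)+O(1)}v.
\end{equation}
We will also use the following estimate, valid for measurable $S\subset\R$ and integers $T\geq0$:
\begin{equation}\label{eq:logmeas}
\int_{S\cap[-e^{2T},e^{2T}]}\frac{ds}{1+|s|}\asymp\sum_{t=0}^Te^{-2t}\,\big|S\cap[-e^{2t},e^{2t}]\big|.
\end{equation}

\subsection{Bounding the Capturing Cylinders}

The lattices $g_{-t}g\Z^2$ stay in a compact set. So every non-zero $(x,y)\in g\Z^2$ has $|y|\gtrsim1/(1+|x|)$. A path of length $\ell$ on $X$ between points of $\Sigma_0$ has the same vertical period as on $gX_0$, where its period is a vector of $\frac16g\Z^2$ of length $O(\ell)$. Since the slits are horizontal, it follows that
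\begin{equation}\label{eq:dioph}
|y(\gamma)|\gtrsim1/|\gamma|
\end{equation}
for every non-horizontal saddle connection or closed geodesic $\gamma$ on the slit surface. In particular, Proposition~\ref{prop:upper} applies.

Let $C$ be a non-horizontal capturing cylinder, with holonomy $(x_C,y_C)$ and $y_C>0$. Comparing areas gives $y_C\le2/r$. Put
$$I_C=\{s:|x_C-sy_C|\le r/400\}.$$

\begin{lemma}\label{lem:calm}
The intervals $I_C$ are pairwise disjoint. There is $K$, depending only on $r$, such that for every $s\in I_C$ some primitive $\bn=(x,y)\in g\Z^2$ satisfies
$$0<y\le K,\qquad|x-sy|\le K,\qquad\varepsilon\|v\|_{p_\bn g}\geq1/K.$$
\end{lemma}

\begin{proof}
Let $s\in I_C$. Consider a trajectory in direction $(s,1)$ that starts in the middle quarter of a slit. It stays in $C$, and it first returns to the middle half of that slit after one turn. Closing it up along the slit gives a \emph{return loop}. All return loops are homologous to the core curve of $C$. So $s$ determines $C$, by (G1).

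\paragraph{Case I: $u_{-s}g\Z^2$ has a vector shorter than $r/100$.}
Let $\bn$ be the corresponding primitive vector, with $y>0$, and suppose that $\varepsilon\|v\|_{p_\bn g}<1/K$. By \eqref{eq:frame}, $p_\bn X=X(k,w)$ with $k\in\Omega$ and $\|w\|\lesssim y/K$. A piecewise affine map from $kX_0$ to this surface preserves $dy$ and changes $dx$ by $O(y/K)$. On $p_\bn X$ the slits have length $2ry$, and our trajectories have inverse slope at most $ry/100$ in absolute value.

On $kX_0$, consider the vertical closed geodesics through the points at horizontal distance $ry/5$ on either side of each $q_i$. They have length $1$ or $2$, and they stay at horizontal distance at least $ry/5$ from the zeros. For large $K$, the corresponding trajectories on $p_\bn X$ follow them within distance $ry/10$ for one turn. So these geodesics are homologous to return loops. By Lemma~\ref{lem:levels} they are not all homologous, a contradiction.

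\paragraph{Case II: there is no such vector.}
Then $u_{-s}gX_0$ lies in a compact set that depends only on $r$. Choose $\bn$ so that $u_{-s}\bn$ is bounded and $y$ is bounded below. Then $\|v\|_{p_\bn g}\asymp\|v\|_{u_{-s}g}$. If no $K$ worked, there would be a sequence of such surfaces $u_{-s}X$ converging to a point of $\SL(2,\R)X_0$.

Eventually their closed geodesics have length at least $r/200$, so $r/400\le y_C\le2/r$. Thus the cylinders $C$ have bounded circumference and make a definite angle with the horizontal. The points $q_i$ are therefore at a definite distance from their boundaries. In the limit, one cylinder contains $q_0,q_1,q_2$. This contradicts Lemma~\ref{lem:levels}.
\end{proof}

\begin{proposition}\label{prop:few}
If $\varepsilon$ is small enough in terms of $r$, then the capturing cylinders with $|C|\le L^2$ satisfy $\sum1/|C|\lesssim\Phi(\log L)$.
\end{proposition}

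\begin{proof}
We ignore the finitely many horizontal cylinders. Let $S=\bigcup I_C$. We have $\int_{I_C}ds/(1+|s|)\gtrsim1/|C|$. By \eqref{eq:dioph}, $|s|\lesssim L^4$ on $I_C$ when $|C|\le L^2$. So it suffices to bound \eqref{eq:logmeas} by $O(\Phi(T))$.

Let $t$ be large, let $s\in S$ have $|s|\le e^{2t}$, and take $\bn$ from Lemma~\ref{lem:calm}. The vector $\bn'=g_{-t}\bn=(x',y')$ lies in $k_t\Z^2$, and $|x'|\le y'+Ke^{-t}$. Hence $y'\gtrsim1$ and $\|p_{\bn'}\|\asymp y'=e^ty$. Choose $a\in\Gamma$ with $p_{\bn'}k_t\in\Omega a$, and let $a\in\Gamma(t')$. Then $t'\le t+O(1)$ and $y\asymp e^{t'-t}$. Each $a$ comes from $O(1)$ vectors $\bn$, because $ak_t^{-1}\bn'$ is a bounded integer vector. Each $\bn$ accounts for a set of times $s$ of measure at most $2K/y\lesssim e^{t-t'}$.

Since $p_\bn g=p_{\bn'}k_t\alpha_t$, we have
$$1/K\le\varepsilon\|v\|_{p_\bn g}\asymp\varepsilon e^{-b(t)}\|\varrho(a)v\|.$$
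For $t'\geq t_0$ we also have $b(t)\geq b^*(t')-O(1)$. The constants in these two estimates do not depend on $\varepsilon$. So for small $\varepsilon$ we get $\|\varrho(a)v\|>e^{b^*(t')}$, which holds for fewer than $\delta(t')e^{2t'}$ elements of $\Gamma(t')$. Therefore
$$e^{-2t}\,\big|S\cap[-e^{2t},e^{2t}]\big|\lesssim e^{-t}+\sum_{t_0\le t'\le t+O(1)}e^{t'-t}\delta(t').$$
Summing over $t\le T$ gives $O(\Phi(T))$.
\end{proof}

\subsection{Producing Cylinders}

Once the perturbation is large, its size no longer tells us where the surface is. We therefore stop when the perturbation first reaches a small fixed size, and we use (R3) from then on.

\begin{proposition}\label{prop:many}
There is a compact set $\cK\subset\cG$, independent of $r$ and $\varepsilon$, such that for every small $\varepsilon$ the set $S=\{s:u_{-s}X\in\cK\}$ satisfies
$$\int_{S\cap[-R,R]}\frac{ds}{1+|s|}\gtrsim\Phi(\log R)$$
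for all large $R$. The implied constant may depend on $\varepsilon$.
\end{proposition}

\begin{proof}
Let $\eta>0$ be a small constant, chosen in Step~IV, and let $j$ be a large integer, chosen in Step~II. Unless we say otherwise, implied constants do not depend on $\eta$, $j$ or $\varepsilon$. Let $t$ be large and tight, with $b(t)=b^*(t')$ and $t'\le t$.

\paragraph{Step I - Group Elements:}
There are at least $\delta(t)e^{2t'}$ elements $a\in\Gamma(t')$ with $\|\varrho(a)\|\geq e^{b(t)}$. There are $\gtrsim e^{2(t-t')}$ elements $a'\in\Gamma$ with $\|a'\|\asymp e^{t-t'}$. For each pair form
$$a''=afa'f'a_1^{-j},\qquad f,f'\in\mathcal F,$$
by two applications of Lemma~\ref{lem:mono}(3). First choose $f'$ so that $|\varrho(a'f')v|\gtrsim1$, which is possible because $\varrho(a')$ has determinant $1$ on $V/V_0$. Then choose $f$ using $A=\varrho(a)$. Both choices can be made so that the norms multiply up to constants. We get
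$$\|a''\|\asymp e^{t+j\lambda},\qquad\|\varrho(a'')v\|\gtrsim e^{b(t)+j\chi}.$$
Since the norms multiply, $a$ lies in the hyperbolic plane at bounded distance from a specified point of the geodesic from the identity to $a''$. So $a''$ determines $a$, and then $a'$, up to $O(1)$ choices. We obtain $\gtrsim\delta(t)e^{2t}$ distinct elements $a''$.

\paragraph{Step II - Lattice Vectors:}
Let $T=t+j\lambda+O(1)$ be an integer, with $T-t$ independent of $t$. Choose a bounded basis of $k_T\Z^2$ inside the region $|x|\le y$, and let $\mathcal C$ be the open cone it spans. Since $k_T$ lies in a compact set, we may use only finitely many bases of $\Z^2$ for this.

By Lemma~\ref{lem:mono}(2), we can multiply $a''$ on the right by a member of a fixed finite subset of $\Gamma_0$ so that a column of $k_T(a'')^{-1}$ of length $\asymp\|a''\|$ lies in $\pm\mathcal C$. Let $\bn=(x,y)\in\mathcal C$ be that column or its negative. Then $p_\bn k_T(a'')^{-1}$ is bounded, so each $\bn$ comes from $O(1)$ elements $a''$. We choose the constant in $T$ so that $e^T\lesssim y\le e^T/2$.

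For primitive $\bn\in\mathcal C\cap k_T\Z^2$, write $\bn=(x(\bn),y(\bn))$ and put
$$s(\bn)=x(\bn)/y(\bn),\qquad\cN(\bn)=y(\bn)\,\|v_T\|_{p_\bn k_T}.$$
By \eqref{eq:back}, the vectors just constructed satisfy
$$\cN(\bn)\gtrsim\varepsilon e^{-b(T)}e^{b(t)+j\chi}\gtrsim\varepsilon e^{j(\chi-\mu\lambda)}.$$
Fix $j$ so large that $\cN(\bn)\geq\eta$ for all of them.

\paragraph{Step III - First Passage:}
The primitive vectors of $\mathcal C$ form the Stern-Brocot tree. Each is the sum $\bfm=\ba+\bb$ of a unique basis in the closed cone, and its children are $\bfm+\ba$ and $\bfm+\bb$. Let $J(\bfm)\subset[-1,1]$ be the interval with endpoints $s(\ba)$ and $s(\bb)$. It has length $1/(y(\ba)y(\bb))$, and it is the union of the intervals of the two children. It contains the \emph{shadow} of $\bfm$, by which we mean the interval of radius $y(\bfm)^{-2}$ about $s(\bfm)$.

If $\bfm'$ is a child of $\bfm$, then $p_{\bfm'}p_\bfm^{-1}$ is bounded, so $\cN(\bfm')\asymp\cN(\bfm)$. At the root, $\cN\lesssim\|v_T\|$, which is less than $\eta$ for large $t$. Call $\bfm$ a \emph{first vector} if $\cN(\bfm)\geq\eta$ and $\cN<\eta$ on all its ancestors. Then $\cN(\bfm)\asymp\eta$. The intervals of the first vectors have disjoint interiors. They cover the shadows of the vectors from Step~II, whose centers are $e^{-2T}$-separated. So
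\begin{equation}\label{eq:first}
\sum_{\bfm\text{ first}}|J(\bfm)|\gtrsim\delta(t)e^{2t-2T}.
\end{equation}

We claim that a definite proportion of each such $J(\bfm)$ is covered by shadows of vectors with $\cN\asymp\eta$ and $y\le e^T$. It is enough to consider the first vectors that lie on a path from the root to a vector from Step~II. These suffice for \eqref{eq:first}, and they have $y(\bfm)\le e^T/2$.

Write $\bfm=\ba+\bb$, where $\bb$ is the parent. Let $i_0\geq1$ be maximal such that $\bfm-\ba,\dots,\bfm-i_0\ba$ are ancestors of $\bfm$. The last of these is the root or a child of $\ba$. Hence $y(\bfm)\asymp i_0\,y(\ba)$ and $|J(\bfm)|\asymp i_0/y(\bfm)^2$.

Let $A$ be the unipotent automorphism of the lattice with $A\ba=\ba$ and $A\bfm=\bfm-\ba$. For $|i|\le i_0/2$, both $p_{\bfm+i\ba}$ and $p_\bfm A^i$ send $\bfm+i\ba$ to $(0,1)$ and send $\ba$ to a bounded vector. So they differ by a bounded factor on the left. By \eqref{eq:twist}, there are $w_0,w_1\in V$ such that
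$$\cN(\bfm+i\ba)\asymp\|w_0+iw_1\|\qquad\text{for }i\in n_0\Z,\ |i|\le i_0/2.$$
Taking $i=0$ gives $\|w_0\|\asymp\eta$. If $i_0\geq4n_0$, taking $i\in[-i_0/2,-i_0/4]$ gives $i_0\|w_1\|\lesssim\eta$, because ancestors have $\cN<\eta$. So $\cN(\bfm+i\ba)\asymp\eta$ for all $i\in n_0\Z$ with $0\le i\le ci_0$. If $i_0<4n_0$, we use only $i=0$.

In both cases we have $\gtrsim i_0$ vectors. Their shadows lie in $J(\bfm)$, have length $\asymp y(\bfm)^{-2}$, and have bounded overlap. This proves the claim.

\paragraph{Step IV - Recurrence:}
Let $\bfm'$ be one of the vectors in the claim, and put $y=y(\bfm')$. By \eqref{eq:frame}, the surface $p_{\bfm'}g_{-T}X$ lies in a compact set of the form
$$\cK_0=\{X(k,w):k\in\Omega,\ c\eta\le\|w\|\le\eta/c\}.$$
By Lemma~\ref{lem:exit}, we can fix $\eta$ so that $\cK_0\subset\cG$. Let $\cK$ be given by (R3). Neither set depends on $r$ or $\varepsilon$. For $s$ in the shadow of $\bfm'$,
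$$u_{-se^{2T}}X=g_{T-\log y}\,u_{y^2(s(\bfm')-s)}\,p_{\bfm'}g_{-T}X.$$
So this surface lies in $\cK$ for at least half of the shadow. With \eqref{eq:first} and the bounded overlap of the shadows, we get
$$e^{-2T}\,\big|S\cap[-e^{2T},e^{2T}]\big|\gtrsim\delta(t)e^{2t-2T}.$$
The difference $T-t$ is a constant that depends on $\varepsilon$. Sum over the tight integers $t$, and use \eqref{eq:tight} and \eqref{eq:logmeas}.
\end{proof}

\subsection{Proof of the Growth Rate in Theorem~\ref{thm:main}}

Take $\cK$ from Proposition~\ref{prop:many}. By compactness, we can choose $r$ so small that on every surface of $\cK$, a cylinder as in the definition of $\cG$ contains the $2r$-neighborhoods of the $q_i$. Then choose $\varepsilon$ as in Proposition~\ref{prop:few}. In counting saddle connections, we mark only the zeros and the endpoints of the slits.

Propositions~\ref{prop:upper} and~\ref{prop:few} give
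$$N(X,B;L)\lesssim L(\log L)^2\Phi(\log L).$$
By Proposition~\ref{prop:rich}, Lemma~\ref{lem:sweep} applies to $\cK$ with $k=2$. Take $R=L^{1/3}$. Proposition~\ref{prop:many} then yields cylinders $D$ that miss $B$, with $|D|<L/4$ and
$$\sum1/|D|\gtrsim(\log L)^2\Phi(\log L).$$
Lemma~\ref{lem:cyl} gives the matching lower bound. \qed

\appendix
\section{Cantor-Bendixson Rank}\label{app}

Let $\Theta^{(k)}$ denote the $k$-th derived set of the set of saddle connection directions.

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
The set $S$ in Proposition~\ref{prop:many} is unbounded, by the last estimate in its proof. So $X$ has simple cylinders containing $B$ in infinitely many directions. The complement of each is a pair $(Y,\sigma)$ with $Y\in\cH(2)$. By the proof of \cite[Thm.~A.1]{AMPS}, the direction of $\sigma$ lies in $\Theta^{(3)}$. Hence $\Theta^{(4)}\neq\emptyset$, and the CB-rank is at least five.
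\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toomany}]
Arrange horizontal cylinders $A_1,\dots,A_4$ of circumferences $3,1,3,1$ in a cycle, each above the previous one. On each boundary circle of $A_1$ and $A_3$ choose an arc of length $1$, and glue it to the whole adjacent boundary of the neighboring cylinder. Glue the complementary arc to a half-infinite cylinder. The result is a differential on a torus with four simple poles.

Let $(t_i,h_i)$ be the holonomy of a saddle connection across $A_i$. For $i=1,3$ we take one that joins the left endpoints of the two unit arcs. These vectors are free parameters in $(\R\times\R_{>0})^4$. Call the direction $(s,1)$ \emph{aligned} if $t_i\equiv sh_i\pmod3$ for both $i=1$ and $i=3$. The parameters that admit an aligned direction lie in countably many hypersurfaces.

\paragraph{No aligned direction:}
Consider a non-horizontal direction that is not aligned. For $i=1,3$, some trajectory runs directly across $A_i$ from its lower pole to its upper pole, because two arcs of length $2$ overlap in a circle of length $3$. Form a directed graph on $\{1,3\}$ whose edges are the other bands of trajectories from pole to pole, weighted by their widths. Almost every trajectory from a pole ends at a pole. So the incoming and outgoing weights agree at each vertex, and they are not all zero because the direction is not aligned. Hence the graph has a directed cycle.

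Together with the direct trajectories, this cycle gives a closed curve through poles. It crosses $A_2\cup A_4$ at least once and always upward, so it is non-zero in the homology of the torus. It misses every invariant subsurface of finite area in this direction. Such a subsurface therefore has genus zero. By \cite[Prop.~4.4]{Tah}, every direction in $\Theta^{(2)}$ has an invariant subsurface of finite area and positive genus. So if no direction is aligned, $\Theta^{(2)}$ contains only horizontal directions, and the CB-rank is at most three.

\paragraph{Rational aligned parameters:}
The rational parameters that admit an aligned direction are dense. Indeed, the line $\{s(h_1,h_3)\}$ is nearly dense in $(\R/3\Z)^2$ when $h_1/h_3$ has a large denominator.

For such parameters, shear so that the aligned direction is vertical. The vertical trajectories through $A_2$ then fill a square-tiled torus with two vertical slits. A vertical multitwist of this torus fixes the slits. Its powers carry $A_2$ to cylinders with holonomies $(1,qj)$, $j\geq1$, for a fixed integer $q>0$. The whole surface also has a horizontal affine multitwist. Its powers give distinct cylinders $D_{jk}$ with $|D_{jk}|\asymp jk$ for $j,k\geq1$. By the proof of Lemma~\ref{lem:cyl}, the number of saddle connections of length less than $L$ is
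$$\gtrsim L\sum_{jk\le cL}\frac1{jk}\asymp L(\log L)^2.$$

\paragraph{Conclusion:}
Let $U_m$ be the set of parameters for which, for some $L>m$, there are more than $L\psi(L)$ saddle connections of length less than $L$. It is open because saddle connections persist under small deformations, and we have just shown that it is dense. By Baire's theorem, $\bigcap_mU_m$ contains parameters with no aligned direction.
\end{proof}

The proof of Theorem~\ref{thm:main} uses three slits because no cylinder of $X_0$ may contain all of their centers. This leaves the following problem.

\begin{question}
Is there a translation surface with a single slit whose growth rate is $L(\log L)^\alpha$ with $\alpha\notin\Z$?
\end{question}

\end{document}
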